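\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rK}{\widetilde{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Map}{Map}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
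\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\begin{document}

\title[Equivariant $K$-theory of nonlinear spheres]
{Equivariant $K$-theory of nonlinear spheres and invertible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the formula of Echterhoff and Pfante for the equivariant $K$-theory of a real representation of a compact group $G$ holds for nonlinear actions on spheres with suitable fixed sets and, if $G$ is a Lie group, for every invertible module over equivariant $K$-theory. We compute the ranks by counting conjugacy classes, which extends a formula of Karoubi from finite groups to all compact Lie groups. For finite $G$ we classify the invertible modules. Besides twists and line bundles there are further ones, given by Bogomolov multipliers of centralizers.
\end{abstract}

\maketitle

\section{Introduction}

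Let $G$ be a compact group and let $V$ be a finite dimensional real representation of $G$. The groups $K_G^*(V)$ are the coefficients of $RO(G)$-graded $K$-theory, and through the Connes--Kasparov isomorphism \cite{CEN} they govern the $K$-theory of reduced $C^*$-algebras of almost connected groups. In this paper we show that the known description of these groups does not depend on the linearity of the action, and we make it explicit for all compact Lie groups.

Two general descriptions are known. For finite $G$, Karoubi \cite[Theorem 1.8]{Kar} proved that $K_G^i(V)$ is free abelian. Its rank is the number of conjugacy classes of elements $g$ such that $\dim V^g\equiv i \bmod 2$ and the centralizer of $g$ preserves the orientation of $V^g$. For arbitrary compact $G$, Echterhoff and Pfante \cite[Theorem 1.1]{EP} found a basis in terms of the irreducible representations of a double cover of $G$. Elementary abelian $2$-groups have since been treated in much greater detail by Balderrama \cite{Bal}, following Hu and Kriz \cite{HK}. Both general results are proved by passing from $V$ to its Clifford algebra, and a nonlinear action has no such algebra.

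To state our results, suppose first that $G$ is a compact Lie group. We call a pointed finite $G$-CW-complex $X$ an \emph{admissible sphere} if for every finite cyclic subgroup $C\subseteq G$, including the trivial one, $X^C$ has the cohomology of a sphere with coefficients in $\Z[1/|C|]$. Examples are the one-point compactification $S^V$, for which $\rK_G^*(S^V)=K_G^*(V)$, and the suspensions of the finite homotopy representations of tom Dieck and Petrie \cite{tDP}. Let $d$ be the degree with $\widetilde H^d(X;\Z)\cong\Z$ and let $\mu:G\to\{\pm1\}$ be the action on this group. The action on $X$ defines a stable spherical fibration over $BG$, whose Stiefel--Whitney class $w_2$ determines a central extension
$$1\longrightarrow\{\pm1\}\longrightarrow G_X\longrightarrow G\longrightarrow 1.$$
If $G$ is any compact group, an admissible sphere for $G$ is one for some Lie quotient of $G$, and we pull back $\mu$ and the extension.

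Let $H_X\subseteq G_X$ be the inverse image of $\ker\mu$. Write $\widehat G_X^-$ and $\widehat H_X^-$ for the sets of irreducible representations in which $-1$ acts as $-1$, and $\Oc_j$ for the set of $G_X$-orbits of length $j$ in $\widehat H_X^-$.

\begin{theorem}\label{thm-spheres}
Let $X$ be an admissible sphere for the compact group $G$.
\begin{enumerate}
\item If $\mu$ is trivial, then $\rK_G^d(X)\cong\bigoplus_{\widehat G_X^-}\Z$ and $\rK_G^{d+1}(X)=\{0\}$.
\item If $\mu$ is not trivial, then $\rK_G^d(X)\cong\bigoplus_{\Oc_2}\Z$ and $\rK_G^{d+1}(X)\cong\bigoplus_{\Oc_1}\Z$.
\end{enumerate}
\end{theorem}

The theorem of Echterhoff and Pfante is the case $X=S^V$. Some condition on the fixed sets is needed even for freeness (Example \ref{ex-torsion}).

The ranks can be found without any representation theory. Call an element $g$ of a compact Lie group \emph{generic} if the closed subgroup it generates has finite index in the centralizer $Z_G(g)$. Then $\widetilde H^*(X^g;\Q)$ is one-dimensional. We call $g$ \emph{oriented} if $Z_G(g)$ acts trivially on this line, and we call the degree of the line modulo $2$ the \emph{parity} of $g$.

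\begin{theorem}\label{thm-count}
Let $X$ be an admissible sphere for the compact Lie group $G$. The rank of $\rK_G^i(X)$ is the number of conjugacy classes of generic oriented elements of parity $i$ if this number is finite. Otherwise the rank is countably infinite.
\end{theorem}

For finite $G$ and $X=S^V$ this is Karoubi's formula. For infinite $G$ we know of no earlier statement even in the linear case, although that case is close to the localization results with complex coefficients of Freed, Hopkins and Teleman \cite{FHT}.

The only property of $X$ that matters is that it defines an \emph{invertible} module over the equivariant $K$-theory spectrum. Our main result, Theorems \ref{thm-main} and \ref{thm-rank}, gives both formulas for every invertible module and every compact Lie group, with the double cover replaced by an extension by the circle. Among compact modules, invertibility is also necessary for the conclusion of Theorem \ref{thm-main} to hold on all subgroups (Remark \ref{rem-converse}). The main tools are Segal's Cartan subgroups \cite{Seg1}, a theorem of McClure and Uuye which reduces to finite groups, and Rezk's logarithm \cite{Rez}. We use the logarithm in \S\ref{sec-finite} to extend G\'omez' theorem \cite{Gom}, that $BG$ carries no higher twists, to unramified $p$-adic coefficients. Theorems \ref{thm-spheres} and \ref{thm-count} are deduced in \S\ref{sec-spheres}.

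One might hope that these formulas hold because every invertible module is a twisted form of the unit, up to a line bundle over the representation ring $R(G)$. This is false. For finite $G$ we show in \S\ref{sec-pic} that the group of untwisted invertible modules fits into an exact sequence
$$0\longrightarrow\Pic(R(G))\longrightarrow\Pic_0(G)\longrightarrow\bigoplus_{\m} B_0(Z_\m)_{(p)}^{\Gamma_\m}\longrightarrow0,$$
where $B_0$ is the Bogomolov multiplier and the $Z_\m$ are centralizer quotients. In particular, the isomorphisms of our main result cannot always be made $R(G)$-linear, even locally. We do not classify the invertible modules for infinite groups, and we do not treat real $K$-theory.

\section{Some preliminaries on modules over equivariant $K$-theory}\label{sec-prel}

In this section and the next, $G$ is a compact Lie group and all subgroups are closed. We use Joachim's model of $KU$, a commutative orthogonal ring spectrum which, given the trivial action, represents $G$-equivariant $K$-theory for every $G$ (see \cite{Joa} and \cite[\S6.4]{Sch}). Let $\M_G$ be the symmetric monoidal $\infty$-category of $KU$-modules in genuine $G$-spectra, with unit $\one$. (For finite $G$ it models the equivariant bootstrap class of Kasparov theory \cite{BD}, but we shall not use this.) We write $K_i^H(M)=\pi_i^H(M)$ for $i\in\Z/2$. A homomorphism $f:G'\to G$ induces a symmetric monoidal functor $f^*:\M_G\to\M_{G'}$ with right adjoint $f_*$. For a pointed finite $G$-CW-complex $X$ we put $L_X=F(X,\one)$, so that $K_i^G(L_X)=\rK_G^i(X)$.

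Recall that the compact modules are the dualizable ones, and that they form the thick subcategory generated by the $L_{G/H_+}$. Hence, by \cite{Seg1,Seg2}, the groups $K_*^H(M)$ of a compact module are finitely generated over the noetherian ring $R(G)$. An invertible module is compact and has endomorphism ring $R(G)$. Finite generation is the hypothesis of Uuye's extension \cite[Theorem 0.3]{Uuy} of a theorem of McClure \cite{McC}, which therefore gives

\begin{theorem}\label{thm-McC}
Let $M\in\M_G$ be compact. An element of $K_*^G(M)$ which restricts to zero on all finite subgroups is zero. If $K_*^C(M)=0$ for all finite cyclic subgroups $C$, then $M=0$.
\end{theorem}

A subgroup $S$ is \emph{cyclic} if it is topologically generated by one element. It is a \emph{Cartan subgroup} if in addition $W_S=N_G(S)/S$ is finite. We need the following facts from \cite[\S1]{Seg1} and \cite[IV.4]{BtD}, where the index $0$ denotes the identity component. There are finitely many conjugacy classes of Cartan subgroups. Every $g\in G$ lies in a Cartan subgroup $S$ such that $gS_0$ generates $S/S_0$. For such $S$, every element of $gG_0$ is conjugate to an element of $gS_0$.

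The geometric fixed point functors $\Phi^H$ are symmetric monoidal and together detect equivalences. By the Thom isomorphism, $\pi_*\Phi^HM$ is obtained from $K_*^H(M)$ by inverting the Euler classes $e_U(h)=\det(1-h|_U)$ of all non-trivial irreducible representations $U$ of $H$. If $H$ is not cyclic, each of its Cartan subgroups $S$ is proper and so fixes a non-zero vector in some such $U$. Then $e_U$ vanishes on $S$, a finite product of Euler classes is zero, and $\Phi^HM=0$. Thus \emph{equivalences in $\M_G$ can be tested on cyclic subgroups}.

If $S\cong\T^r\times\Z/n$ is cyclic, then $\pi_0\Phi^S\one$ is a localization of $\Z[\zeta_n,\frac1n][t_1^{\pm1},\dots,t_r^{\pm1}]$, and it equals $\Z[\zeta_n,\frac1n]$ if $r=0$. Let $F_S$ be its field of fractions and put
$$M(S)=K_*^S(M)\otimes_{R(S)}F_S.$$
This is a localization of $\pi_*\Phi^SM$, so by the K\"unneth formula $M\mapsto M(S)$ is a symmetric monoidal functor to $\Z/2$-graded $F_S$-vector spaces. In particular, $L(S)$ is a line, even or odd, if $L$ is invertible. The group $W_S$ acts semilinearly on $M(S)$. Since $\widehat S\subseteq F_S^\times$, the group $N_G(S)/Z_G(S)$ acts faithfully on $F_S$.

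An element of $R(S)$ is zero in $F_S$ if and only if it vanishes on a component which generates $S/S_0$. We call $z\in R(G)$ \emph{regular} if it vanishes identically on no component of $G$. By the facts above, this means that $z$ is non-zero in $F_S$ for every Cartan subgroup $S$.

\begin{lemma}\label{lem-invertible}
Let $M$ be compact. Suppose that for every finite cyclic subgroup $C$ the module $\pi_*\Phi^CM$ is concentrated in one parity and invertible over $\pi_0\Phi^C\one$. Then $M$ is invertible.
\end{lemma}
\begin{proof}
Each $\Phi^CM$ is invertible over $\Phi^C\one$. So the cofibre of the evaluation map $M\otimes M^\vee\to\one$ is a compact module which vanishes on all finite cyclic subgroups. Apply Theorem \ref{thm-McC}.
\end{proof}

We now attach a twist to an invertible module. Let $\Pc$ be the space of invertible non-equivariant $KU$-modules. Then $\Omega\Pc=GL_1KU$, and the groups $\pi_0\Pc,\dots,\pi_4\Pc$ are $\Z/2,\{\pm1\},0,\Z,0$. The underlying module of an invertible $L\in\M_G$, with its $G$-action, is classified by a map $c_L:BG\to\Pc$. It has a parity $d(L)\in\Z/2$, and the action on its homotopy groups is a character $\mu(L):G\to\{\pm1\}$. If both are trivial, then $c_L$ lifts uniquely to the simply connected cover of $\Pc$ and defines a class $a(L)\in H^3(BG;\Z)$, which is additive under tensor products. We call $L$ \emph{untwisted} if also $a(L)=0$, that is, if $c_L$ lifts to the $4$-connected cover of $\Pc$.

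A class $\alpha\in H^3(BG;\Z)$ corresponds to a central extension $q:G_\alpha\to G$ by $\T$ \cite[\S6]{AS}. It is the transgression of $c_1(\lambda)$, where $\lambda$ is the identity character of $\T$. For $H\subseteq G$ let $H_\alpha=q^{-1}(H)$, and let $R^k(H_\alpha)\subseteq R(H_\alpha)$ be spanned by the irreducible representations of \emph{weight} $k$, in which $\T$ acts by $\lambda^k$. The next lemma puts twisted representation theory into our setting.

\begin{lemma}\label{lem-A}
There is an invertible module $A_\alpha$ with $K_0^H(A_\alpha^{\pm1})=R^{\pm1}(H_\alpha)$ and $K_1^H(A_\alpha^{\pm1})=0$ for all $H\subseteq G$. These identifications are compatible with restriction and with the product of characters, and $f^*A_\alpha\simeq A_{f^*\alpha}$ for $f:G'\to G$. The invariants $d$ and $\mu$ of $A_\alpha$ are trivial, and $a(A_\alpha)=\alpha$ for a suitable choice of the generator of $\pi_3\Pc$.
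\end{lemma}
\begin{proof}
The algebra $A=q_*\one$ has $K_*^H(A)=R(H_\alpha)$, in even degree. The projection and the multiplication $G_\alpha\times\T\to G_\alpha$ have the same composite $q'$ with $q$. The projection and the characters $\lambda^k$ give an equivalence $\bigoplus_{k\in\Z}A\simeq q'_*\one$, as one sees on the groups $K_*^H$. So the multiplication induces a map $A\to\bigoplus_kA$, whose $k$th component $A\to A$ acts on $R(H_\alpha)$ as the projection onto weight $k$. Let $A^{(k)}$ be the mapping telescope of this component. Then $K_*^H(A^{(k)})=R^k(H_\alpha)$, whence $A\simeq\bigoplus_kA^{(k)}$ and $A^{(0)}\simeq\one$. We put $A_\alpha=A^{(1)}$.

If $S$ is cyclic, then $S_\alpha$ is abelian and has a character $\nu$ of weight one. The classes $\nu^{\pm1}$ give equivalences $\one\simeq A^{(\pm1)}$ over $S$. Hence the product $A^{(1)}\otimes A^{(-1)}\to A^{(0)}$ is an equivalence on all cyclic subgroups, and so is an equivalence. The same test applies to the natural map $f^*A_\alpha\to A_{f^*\alpha}$, which sends $\nu$ to its pull-back.

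The inclusion of $A_\alpha$ in $A$ is adjoint to a map $q^*A_\alpha\to\one$. Restrict it to $\T$ and trivialize the source by the generator $\lambda$ of $K_0^{\{e\}}(A_\alpha)$. It then becomes multiplication by $\lambda\in R(\T)$. So it gives a null-homotopy of $c_{A_\alpha}\circ Bq$, and in particular $d$ and $\mu$ are trivial. The null-homotopy is a map from the fibration $B\T\to BG_\alpha\to BG$ to the path fibration of $\Pc$ which is $\lambda^{\pm1}:B\T\to GL_1KU$ on fibres. Naturality of the transgression gives $a(A_\alpha)=\pm\alpha$, with a universal sign.
\end{proof}

\begin{definition}\label{def-twist}
A \emph{twist} is a triple $\tau=(d,\mu,\alpha)$ with $d\in\Z/2$, $\mu:G\to\{\pm1\}$ and $\alpha\in H^3(BG;\Z)$. Let $\sigma$ be the real line on which $G$ acts by $\mu$, and put
$$L_\tau=\Sigma^{d+1}L_{S^\sigma}\otimes A_\alpha.$$
We say that an invertible module $L$ \emph{has twist $\tau$} if $L\otimes L_\tau^{-1}$ is untwisted.
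\end{definition}

Since $d(L_\tau)=d$ and $\mu(L_\tau)=\mu$, Lemma \ref{lem-A} shows that every invertible module has exactly one twist. The $K$-theory of $L_\tau$ is given by the same representation theory as in \cite{EP}.

\begin{lemma}\label{lem-model}
If $\mu$ is trivial, then $K_d^G(L_\tau)=R^1(G_\alpha)$ and $K_{d+1}^G(L_\tau)=0$. Otherwise let $H=\ker\mu$, and let $\Oc_j$ be the set of $G_\alpha$-orbits of length $j$ of irreducible representations of $H_\alpha$ of weight one. Then $K_d^G(L_\tau)\cong\bigoplus_{\Oc_2}\Z$ and $K_{d+1}^G(L_\tau)\cong\bigoplus_{\Oc_1}\Z$.
\end{lemma}
\begin{proof}
In the first case $L_\tau=\Sigma^dA_\alpha$. In the second, the cofibre sequence $G/H_+\to S^0\to S^\sigma$ gives an exact sequence
\begin{equation}\label{eq-model}
0\to K_{d+1}^G(L_\tau)\to R^1(G_\alpha)\xrightarrow{\res}R^1(H_\alpha)\to K_d^G(L_\tau)\to0.
\end{equation}
By Clifford theory, an element of $\Oc_1$ has exactly two extensions $\pi$ and $\mu\pi$. The sum over an orbit in $\Oc_2$ is the restriction of exactly one irreducible representation, and there are no other irreducible representations of weight one. So the kernel has the basis $\pi-\mu\pi$, and the cokernel has one free generator for each orbit in $\Oc_2$.
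\end{proof}

\section{The main result}\label{sec-main}

\begin{theorem}\label{thm-main}
Let $G$ be a compact Lie group and let $L\in\M_G$ be invertible with twist $\tau$. Then there are maps $x:L_\tau\to L$ and $y:L\to L_\tau$ such that $xy$ and $yx$ are multiplication by a regular element of $R(G)$. Any such maps are injective on $K_*^G$. In particular, $K_i^G(L)$ is isomorphic to the free abelian group $K_i^G(L_\tau)$ of Lemma \ref{lem-model}.
\end{theorem}

The integral part of the argument is contained in the following proposition. We postpone its proof to \S\ref{sec-finite}, which depends only on \S\ref{sec-prel}.

\begin{proposition}\label{prop-torsionfree}
If $G$ is finite and $L\in\M_G$ is invertible, then $K_*^G(L)$ is torsion free.
\end{proposition}

We first show that classes are determined by their values on Cartan subgroups.

\begin{lemma}\label{lem-special}
Let $S$ be cyclic, let $C\subseteq S$ be finite cyclic with $CS_0=S$, and let $L\in\M_S$ be invertible. If $m\in K_*^S(L)$ vanishes in $L(S)$, then it vanishes in $L(C)$.
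\end{lemma}
\begin{proof}
The group $S/C$ is a torus. Let $\lambda_1,\dots,\lambda_r$ be a basis of its characters and put $s_j=1-\lambda_j$, so that $R(C)=R(S)/(s_1,\dots,s_r)$. Let $D$ be the localization of $R(S)$ at the kernel of $R(S)\to F_C$. This is a regular local ring of dimension $r$, with maximal ideal $(s_1,\dots,s_r)$, residue field $F_C$ and field of fractions $F_S$.

Let $L_0=L$, let $L_j$ be the cofibre of $s_j$ on $L_{j-1}$, and put $U_j=K_*^S(L_j)\otimes_{R(S)}D$. The space $S/C$ is the product of the unit circles of the $\lambda_j$. So the Thom isomorphism gives $L_r\simeq F(S/C_+,L)$ and $U_r=L(C)$, a line of some parity $\epsilon$.

Suppose that $U_j$ is concentrated in parity $\epsilon$. By the long exact sequence, $s_j$ is surjective on the part of $U_{j-1}$ of parity $\epsilon+1$, which is then zero by Nakayama's lemma. The same sequence shows that $s_j$ is injective on $U_{j-1}$, with cokernel $U_j$. By descending induction, $s_1,\dots,s_r$ is a regular sequence on $U_0$ with quotient $L(C)$. Thus $U_0$ is cyclic of depth $r$, hence free of rank one. So $U_0$ embeds in $L(S)$, and $m$ is already zero in $U_0$.
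\end{proof}

For a Cartan subgroup $S$ let $\chi_S:K_*^G(L)\to L(S)^{W_S}$ be induced by restriction. We call $S$ \emph{oriented} if $Z_G(S)$ acts trivially on $L(S)$.

\begin{proposition}\label{prop-char}
Let $L\in\M_G$ be invertible.
\begin{enumerate}
\item If $\chi_S(m)=0$ for all Cartan subgroups $S$, then $m=0$.
\item The map $\chi_S$ is non-zero if and only if $S$ is oriented. In this case $L(S)^{W_S}$ is one-dimensional over $F_S^{W_S}$, and if $S$ is finite, it is spanned over $\Q$ by the image of $\chi_S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every finite cyclic subgroup $C$ lies in a Cartan subgroup $S$ with $CS_0=S$. So in (1) the class $m$ vanishes in $L(C)$ for all such $C$, by Lemma \ref{lem-special}. Let $\delta_C\in R(C)\otimes\Q$ be the characteristic function of the set of generators of $C$. Then $L(C)=\delta_C\cdot(K_*^C(L)\otimes\Q)$. If $Q\subseteq G$ is a finite subgroup, then $1=\sum_Cc_C\tr_C^Q(\delta_C)$ with rational numbers $c_C$, by Artin induction. Frobenius reciprocity gives
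$$\res_Q(m)=\sum_Cc_C\tr_C^Q\big(\delta_C\res_C(m)\big)=0\quad\text{in }K_*^Q(L)\otimes\Q.$$
Proposition \ref{prop-torsionfree} shows that $\res_Q(m)=0$, and Theorem \ref{thm-McC} gives $m=0$.

For (2), note that $Z_G(S)$ acts linearly on the line $L(S)$. If $S$ is not oriented, there are no non-zero invariants. If $S$ is oriented, then $W_S$ acts through a group of automorphisms of $F_S$. By Galois descent $L(S)^{W_S}$ is a line over $F_S^{W_S}$, and the trace $\sum_{w\in W_S}w$ maps $L(S)$ onto it.

Now let $m\in K_*^S(L)$. The double coset formula \cite[Theorem 3.4.9]{Sch} writes $\res_S\tr_S^G(m)$ as $\sum_{w\in W_S}wm$ plus transfers from proper subgroups $H$ of $S$. Such a transfer is annihilated by $1-\nu$, where $\nu$ is a non-trivial character of $S/H$, so it vanishes in $L(S)$. Hence
$$\chi_S(\tr_S^Gm)=\sum_{w\in W_S}wm.$$
Every element of $L(S)$ has the form $m/f$ with $f\in R(S)^{W_S}$, and we may take $f\in\Z$ if $S$ is finite. This proves (2).
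\end{proof}

The next lemma explains why the twist, which depends only on the underlying module with its action, controls all the lines $L(S)$.

\begin{lemma}\label{lem-untwisted}
Let $L$ be untwisted. Then $L(S)$ is even for every cyclic subgroup $S$, and $Z_G(H)$ acts trivially on $K_*^H(L)$ for every subgroup $H$.
\end{lemma}
\begin{proof}
A unit $u\in R(H)$ of finite order has absolute value one everywhere. By the orthogonality relations it is $\pm\nu$ for a one-dimensional character $\nu$. Since $c_1:\operatorname{Hom}(H,\T)\to H^2(BH;\Z)$ is injective, we have $u=1$ as soon as the image of $u$ in $K^0(BH)$ has rank $1$ and first Chern class $0$. Let $\Pc'$ be the $4$-connected cover of $\Pc$.

An element $h\in Z_G(H)$ acts on the restriction of $L$ to $H$ by a module automorphism, that is, by a unit $u_h\in R(H)$. This gives a homomorphism on the finite group $\pi_0Z_G(H)$, so $u_h$ has finite order. Its image in $K^0(BH)^\times=[BH,\Omega\Pc]$ is the loop of maps $BH\to\Pc$ given by
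$$BH\times B\Z\longrightarrow BG\xrightarrow{c_L}\Pc,$$
where the first map is induced by $(k,j)\mapsto kh^j$. As $c_L$ lifts to $\Pc'$, this class comes from $[BH,\Omega\Pc']$. The space $\Omega\Pc'$ is $3$-connected, so $u_h=1$.

The flip of $L\otimes L$ is a unit $s\in R(G)$ with $s^2=1$. Its image in $K^0(BG)$ is pulled back from the flip of the universal family over $\Pc'$, which has rank $1$ and first Chern class $0$. Hence $s=1$. The flip of an odd line is $-1$, so $L(S)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The module $L'=L\otimes L_\tau^{-1}$ is untwisted. By Lemma \ref{lem-untwisted} and Proposition \ref{prop-char}, every $\chi_S$ is non-zero on $K_0^G(L')$. Up to conjugacy there are finitely many of these maps, and they take values in rational vector spaces. So a suitable integer linear combination of classes gives an element $x'\in K_0^G(L')$ with $\chi_S(x')\ne0$ for all $S$. In the same way we find $y'\in K_0^G(L'^{-1})$ with $\chi_S(y')\ne0$ for all $S$.

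Let $x$ and $y$ be multiplication by $x'$ and $y'$. They induce isomorphisms between the lines $L_\tau(S)$ and $L(S)$. Hence the elements $xy$ and $yx$ of $R(G)$ have the same non-zero image in each $F_S$, so they are equal and regular.

By Proposition \ref{prop-char}(1), a regular element acts injectively on $K_*^G$ of any invertible module. Thus $K_i^G(L)$ and $K_i^G(L_\tau)$ embed in each other. The second group is free, so the first is free of the same rank.
\end{proof}

\begin{remark}\label{rem-converse}
Conversely, let $M$ be compact. Suppose that for every finite cyclic $C$ there is a twist $\tau$ of $C$ such that the graded $R(C)$-modules $K_*^C(M)$ and $K_*^C(L_\tau)$ embed in each other. Then $\pi_*\Phi^CM$ is a non-zero submodule of $\pi_*\Phi^CL_\tau$, which is torsion free of rank one over the Dedekind ring $\pi_0\Phi^C\one$. So $M$ is invertible by Lemma \ref{lem-invertible}.
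\end{remark}

We turn to the ranks. A cyclic group has a discrete automorphism group, so $g$ is generic if and only if it generates a Cartan subgroup $S$. We say that $g$ is \emph{oriented} for $L$ if $S$ is, and the \emph{parity} of $g$ is that of $L(S)$.

\begin{theorem}\label{thm-rank}
Let $L\in\M_G$ be invertible. The rank of $K_i^G(L)$ is the number of conjugacy classes of generic oriented elements of parity $i$ if this number is finite, and it is countably infinite otherwise.
\end{theorem}
\begin{proof}
Suppose that some oriented Cartan subgroup $S$ of parity $i$ is infinite. Its generators then form infinitely many conjugacy classes. The ring $R(S)$ is finite over $R(G)$ \cite{Seg1}, so the image of $R(G)$ in $F_S$ has infinite rank. The same holds for the image of $\chi_S$, which is a non-zero $R(G)$-submodule of $L(S)$. The rank is countable because $K_i^G(L)$ is finitely generated over $R(G)$.

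Otherwise let $S_1,\dots,S_k$ represent the oriented Cartan subgroups of parity $i$, all of them finite. By Proposition \ref{prop-char} the map
$$K_i^G(L)\otimes\Q\longrightarrow\bigoplus_{j=1}^kL(S_j)^{W_{S_j}}$$
is injective, and it is surjective onto each summand. The kernels of the maps $R(G)\otimes\Q\to F_{S_j}$ are maximal ideals, and they are distinct because characters separate conjugacy classes. So the map is bijective, by the Chinese remainder theorem. The summand for $S=S_j$ has dimension
$$[F_S^{W_S}:\Q]=\varphi(|S|)\big/[N_G(S):Z_G(S)],$$
which is the number of conjugacy classes of $G$ that contain a generator of $S$.
\end{proof}

\begin{corollary}
If $G_0$ is not abelian, then each group $K_i^G(L)$ is zero or of infinite rank.
\end{corollary}
\begin{proof}
An automorphism of finite order of a non-zero semisimple Lie algebra has a non-zero fixed vector \cite{BM}. Hence $G$ has no finite Cartan subgroup.
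\end{proof}

\section{Actions of finite groups}\label{sec-finite}

In this section we prove Proposition \ref{prop-torsionfree}. Let $G$ be finite, let $p$ be a prime, and write $M^\wedge$ for the $p$-completion of $M$.

A \emph{point over $p$} is a pair $\m=(C,\mathfrak P)$, where $C\subseteq G$ is cyclic of order $n$ prime to $p$, and $\mathfrak P$ is a prime of $\pi_0\Phi^C\one=\Z[\zeta_n,\frac1n]$ above $p$. The algebra $(\Phi^C\one)^\wedge$ has one factor $E$ for each $\mathfrak P$. We have $\pi_*E=W[\beta^{\pm1}]$, where $\beta$ is the Bott class and $W$ is the completion at $\mathfrak P$, a finite unramified extension of $\Z_p$. Let $N_\m$ be the stabilizer of $\mathfrak P$ in $N_G(C)/C$, and put
$$Z_\m=Z_G(C)/C,\qquad\Gamma_\m=N_\m/Z_\m\subseteq\Gal(W/\Z_p).$$
Since $E$ is \'etale over $KU^\wedge$, its space of algebra automorphisms is discrete \cite[Theorem 7.5.0.6]{Lur}. So $N_\m$ acts on $E$ through $\Gamma_\m$.

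Let $\E_\m$ be the category of $p$-complete $E$-modules with a semilinear action of $N_\m$, in the Borel sense. For $M\in\M_G$ let $M_\m\in\E_\m$ be the $\mathfrak P$-factor of $(\Phi^CM)^\wedge$. The following splitting is a standard use of Dress's idempotents.

\begin{proposition}\label{prop-split}
The functor $M\mapsto(M_\m)_\m$ is a symmetric monoidal equivalence from the $p$-complete objects of $\M_G$ to $\prod_\m\E_\m$, where $\m$ runs over the conjugacy classes of points over $p$.
\end{proposition}
\begin{proof}
On both sides, completion identifies the objects with $M[\frac1p]=0$ with the complete objects, so we may work with the former. For such $M$ we have $\Phi^HM=0$ unless $H$ is cyclic of order prime to $p$, because in all other cases $p$ is invertible in $\pi_0\Phi^H\one$. By \cite{Dre}, the $p$-local Burnside ring contains an idempotent $e_C$ which is supported on the subgroups $H$ with $O^p(H)$ conjugate to $C$. So $M=\bigoplus e_CM$, and the geometric fixed points of $e_CM$ are concentrated in the conjugacy class of $C$.

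Let $\mathcal F$ be the family of proper subconjugates of $C$. On the $p$-torsion modules concentrated in the class of $C$, the object $Y=\widetilde E\mathcal F\wedge G/C_+\wedge\one/p$ corepresents $\Sigma^{-1}\Phi^CM/p$. Hence it is a compact generator. Its image $\Phi^CY=(N_G(C)/C)_+\wedge\Phi^C\one/p$ is a compact generator of the $p$-torsion $\Phi^C\one$-modules with semilinear action of $N_G(C)/C$, and it corepresents the same functor. So $\Phi^C$ is an equivalence between these two categories. It remains to split the second one according to the orbits of the primes $\mathfrak P$.
\end{proof}

By the normal basis theorem, a $W$-module with semilinear action of $\Gamma_\m$ has no higher cohomology. For compact $M$ we therefore obtain
\begin{equation}\label{eq-split}
K_*^G(M)\otimes\Z_p\cong\bigoplus_\m\pi_*M_\m^{hN_\m}=\bigoplus_\m\big(\pi_*M_\m^{hZ_\m}\big)^{\Gamma_\m}.
\end{equation}
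Now fix $E$ as above, and let $Q$ be any finite group. For compact $M\in\M_Q$ write $E\otimes M$ for the base change of the underlying $KU$-module, with its $Q$-action. Since $E$ is finite and free over $KU^\wedge$, the summand $C=\{e\}$ of \eqref{eq-split} for the group $Q$ shows that
\begin{equation}\label{eq-AS}
\pi_*(E\otimes M)^{hQ}\text{ is a direct summand of }W\otimes K_*^Q(M),
\end{equation}
with equality if $Q$ is a $p$-group. In particular, $E^1(BQ)=0$.

Let $\B(Q)$ be the group of $E$-linear actions of $Q$ on $E$ which are trivial on $\pi_0$, up to equivalence. Thus $\B(Q)=[BQ_+,\Sigma\tau_{\ge2}gl_1E]$, and the first Postnikov section gives a homomorphism $a:\B(Q)\to H^3(Q;W)$. The injectivity of $a$ is the analogue of G\'omez' theorem \cite{Gom}. The further point is that the image of $a$ does not grow with $W$.

\begin{lemma}\label{lem-core}
The map $a$ is an isomorphism of $\B(Q)$ onto $H^3(Q;\Z_p)=H^3(Q;\Z)_{(p)}$. Its inverse sends $\alpha$ to $E\otimes A_\alpha$.
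\end{lemma}
\begin{proof}
Put $h_k=[BQ_+,\Sigma\tau_{\ge2k}E]$. Then $h_0$ injects into $E^1(BQ)=0$. The kernel of $h_{k+1}\to h_k$ is the cokernel of the $W$-linear map
$$[BQ_+,\tau_{\ge2k}E]\longrightarrow H^{2k}(Q;W).$$
This map is clearly surjective for $k=0$. It is surjective for $k=1$ as well, because $H^2(Q;W)$ is spanned by the first Chern classes of the elements $\nu-1$, where $\nu$ is a one-dimensional character. Hence $h_1=h_2=0$.

The ring spectrum $E$ is $K(1)$-local and $\pi_0E$ is torsion free. By \cite[Theorem 1.9]{Rez} there is a map of spectra $\ell:gl_1E\to E$ such that
$$\ell(1+\epsilon)=\epsilon-\tfrac1p\psi(\epsilon)\qquad\text{for }\epsilon\in\widetilde E^0(S^{2k}),\ k\ge1.$$
Here $\psi$ is a multiplicative operation which lifts the $p$th power and extends the Adams operation $\psi^p$ of $KU^\wedge$. So $\psi$ acts on $W$ as the Frobenius $\phi$, and $\ell$ acts on $\pi_{2k}=W$ as $1-p^{k-1}\phi$. This is bijective for $k\ge2$, so $\tau_{\ge4}gl_1E\simeq\tau_{\ge4}E$. The kernel of $a$ is therefore a quotient of $h_2=0$.

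For $f\in\B(Q)$, the class $(1-\phi)a(f)$ is the image of $\ell\circ f\in h_1=0$. Thus $a(f)$ is a $\phi$-invariant element of $H^3(Q;W)=H^3(Q;\Z_p)\otimes W$. By the normal basis theorem it lies in $H^3(Q;\Z_p)$. Finally, $a(E\otimes A_\alpha)=\alpha$ for $\alpha\in H^3(Q;\Z)_{(p)}$, by Lemma \ref{lem-A}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-torsionfree}]
By \eqref{eq-split} it suffices to show that $\pi_*L_\m^{hZ_\m}$ is torsion free for every prime $p$ and every point $\m$ over $p$. By the transfer, this group injects into $\pi_*L_\m^{hP}$, where $P$ is a Sylow $p$-subgroup of $Z_\m$.

The $E$-module $L_\m$ is invertible, so it is $\Sigma^dE$ for some $d\in\Z/2$. The group $P$ acts on its homotopy groups by $p$-power roots of unity in $W$. As $W$ is unramified, it acts through a character $\mu:P\to\{\pm1\}$. So $L_\m\otimes L_{(d,\mu,0)}^{-1}$ belongs to $\B(P)$, and Lemma \ref{lem-core} gives a $P$-equivariant equivalence $L_\m\simeq E\otimes L_\tau$ for some twist $\tau$ of $P$. By \eqref{eq-AS} we get $\pi_*L_\m^{hP}\cong W\otimes K_*^P(L_\tau)$, which is torsion free by Lemma \ref{lem-model}.
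\end{proof}

\section{Actions on spheres}\label{sec-spheres}

We now return to the spaces of the introduction. Let $\delta:H^2(BG;\Z/2)\to H^3(BG;\Z)$ be the Bockstein map. Note that $\delta(w_1^2)=0$ for every class $w_1$ of degree one, since $w_1^2$ has an integral lift.

\begin{lemma}\label{lem-sphere}
Let $X$ be an admissible sphere for the compact Lie group $G$. Then $L_X$ is invertible with twist $(d,\mu,\delta w_2)$.
\end{lemma}
\begin{proof}
For every cyclic subgroup $S$ we have
\begin{equation}\label{eq-fixed}
\pi_*\Phi^SL_X\cong\rK^*(X^S)\otimes\pi_0\Phi^S\one.
\end{equation}
If $S$ is finite, this is free of rank one by the Atiyah--Hirzebruch spectral sequence. So $L_X$ is invertible by Lemma \ref{lem-invertible}. Its first two invariants are clearly $d$ and $\mu$.

Suppose that $\mu$ is trivial. After a shift, $c_{L_X}$ factors through the classifying space $BSG$ of oriented stable spherical fibrations. This space is simply connected, with finite homotopy groups and $\pi_2=\Z/2$. Hence $H^3(BSG;\Z)=\{0,\delta w_2\}$, and $a(\Sigma^dL_X)$ is the pull-back of one of these two universal classes. It is not the zero class. Indeed, for $SO(3)$ acting on $\R^3$, a half turn has an element in its centralizer which reverses its axis, and this is excluded for untwisted modules by Lemma \ref{lem-untwisted}.

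In general $X\wedge S^\sigma$ is oriented, with second Stiefel--Whitney class $w_2+w_1^2$. The Thom isomorphism for the complex line $\sigma\oplus\sigma$ gives $L_{S^\sigma}^{-1}\simeq L_{S^\sigma}$. So the third component of the twist is $\delta(w_2+w_1^2)=\delta w_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-spheres} and \ref{thm-count}]
For $\alpha=\delta w_2$ we have $G_\alpha=G_X\times_{\{\pm1\}}\T$. So the representations of $G_\alpha$ of weight one are the representations of $G_X$ in which $-1$ acts as $-1$, and similarly for $H_X$. For Lie groups, Theorem \ref{thm-spheres} now follows from Theorem \ref{thm-main}. By \eqref{eq-fixed} we have $L_X(S)\cong\rK^*(X^S)\otimes F_S$, compatibly with the action of $Z_G(S)$. So Theorem \ref{thm-count} follows from Theorem \ref{thm-rank} and the Chern character.

Now let $G$ be compact and let $X$ be admissible for the Lie quotient $G_1$. Choose $x$ and $y$ for $L_X\in\M_{G_1}$ as in Theorem \ref{thm-main}. The group $\rK_G^*(X)$ is the direct limit of the groups $\rK_{G'}^*(X)$, where $G'$ runs over the Lie quotients of $G$ above $G_1$. A regular character stays regular under inflation along $f:G'\to G_1$, because $f$ maps components onto components. So $f^*x$ and $f^*y$ are injective on $K_*^{G'}$, and they remain injective in the limit. The limit of the groups $K_*^{G'}(f^*L_\tau)$ is computed as in Lemma \ref{lem-model}, by passing to the limit in \eqref{eq-model} if $\mu\ne1$. It is the free group in the statement, and we conclude as in the proof of Theorem \ref{thm-main}.
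\end{proof}

For $X=S^V$, the double cover used in \cite{EP} has class $w_2$ or $w_2+w_1^2$. Both give the same extension by $\T$, so we recover \cite[Theorem 1.1]{EP}.

\begin{example}
Let $G=O(2m)$ act by conjugation on the space $V$ of symmetric matrices, so that $K_G^*(V)\cong K_*(C_r^*(GL(2m,\R)))$. There are two classes of Cartan subgroups. The first is the maximal torus, which is its own centralizer and has a fixed space of dimension $m$. The second is generated by $\diag(1,-1,t)$, where $t$ generates a maximal torus $T$ of $SO(2m-2)$. Its fixed space has dimension $m+1$, and the centralizer $\{\pm1\}^2\times T$ acts trivially on it. So both are oriented, and both $K$-groups have infinite rank, except that $K_G^0(V)\cong\Z$ if $m=1$. In \cite[\S\S5--6]{EP} this was obtained from the theory of highest weights.
\end{example}

\begin{example}\label{ex-torsion}
The Brieskorn manifold
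$$\{z_0^3+z_1^2+z_2^2+z_3^2=0\}\cap S^7$$
is a $5$-sphere. The involution $z_3\mapsto-z_3$ fixes a lens space with fundamental group $\Z/3$. The open cone is $\R^6$ with a nonlinear action of $\Z/2$. The module \eqref{eq-fixed} for $S=\Z/2$ is a direct summand of $K_{\Z/2}^*(\R^6)[\frac12]$, so $K_{\Z/2}^*(\R^6)$ has $3$-torsion. Thus Theorem \ref{thm-spheres} fails without a condition on the fixed sets.
\end{example}

\section{The invertible modules of a finite group}\label{sec-pic}

Let $G$ be finite and let $\Pic_0(G)$ be the group of untwisted invertible modules. The $L_\tau$ represent its cosets in the group of all invertible modules, so it remains to compute $\Pic_0(G)$. We keep the notation of \S\ref{sec-finite}.

For a point $\m$ over $p$, let $\B_\m$ be the group of invertible objects of $\E_\m$ whose restriction to $Z_\m$ lies in $\B(Z_\m)$. We compute it by Galois descent for Picard spaces, as in \cite{MS}.

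\begin{lemma}\label{lem-descent}
Restriction to $Z_\m$ and the map $a$ give an isomorphism $\B_\m\cong H^3(Z_\m;\Z)_{(p)}^{\Gamma_\m}$, where $\Gamma_\m$ acts by conjugation.
\end{lemma}
\begin{proof}
Let $\Pc_E$ be the space of invertible $E$-modules and put $Y=\Map(BZ_\m,\Pc_E)$. The space of invertible objects of $\E_\m$ is $Y^{h\Gamma_\m}$. For $t\ge2$ the groups $\pi_tY=E^{1-t}(BZ_\m)$ are semilinear $W$-modules, so they have no higher $\Gamma_\m$-cohomology.

We have $\pi_1Y=B^\times$, where $B=E^0(BZ_\m)$ is a finite local $W$-algebra with residue field $k=W/p$. The powers of the maximal ideal give a complete filtration of $B^\times$, whose quotients are $k^\times$ and semilinear $k$-vector spaces. These have no higher cohomology either, since $k$ is a finite field.

By obstruction theory, $\pi_0(Y^{h\Gamma_\m})=(\pi_0Y)^{\Gamma_\m}$. Now apply Lemma \ref{lem-core}, and note that the Galois group fixes $\Z_p\beta\subseteq\pi_2E$.
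\end{proof}

If $L$ is untwisted, then $L_\m\in\B_\m$ by Lemma \ref{lem-untwisted}. We write $b_\m(L)$ for the corresponding cohomology class. If $C$ is trivial, this is the $p$-part of $a(L)$ and hence zero.

Recall that the \emph{Bogomolov multiplier} $B_0(Q)$ of a finite group $Q$ consists of the classes in $H^3(Q;\Z)$ which vanish on all abelian subgroups. There are $p$-groups with $B_0(Q)\ne0$ \cite{Bog}. The first map in the following theorem is an instance of a general construction of Fausk, Lewis and May \cite{FLM}.

\begin{theorem}\label{thm-pic}
For every finite group $G$ there is an exact sequence
$$0\longrightarrow\Pic(R(G))\longrightarrow\Pic_0(G)\xrightarrow{(b_\m)}\bigoplus_\m B_0(Z_\m)_{(p)}^{\Gamma_\m}\longrightarrow0.$$
The sum runs over all primes $p$ and all conjugacy classes of points $\m=(C,\mathfrak P)$ over $p$ with $C\ne\{e\}$.
\end{theorem}
\begin{proof}
We first show that $b=b_\m(L)$ lies in $B_0(Z_\m)$. As $b$ is $p$-primary, it suffices to restrict it to an abelian $p$-subgroup $D\subseteq Z_\m$. Theorem \ref{thm-main} gives maps $\one\to L\to\one$ whose composite vanishes nowhere on $G$, and so divides a non-zero integer. By \eqref{eq-AS}, the first of them induces an injection
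$$W\otimes R(D)=\pi_0E^{hD}\longrightarrow\pi_0L_\m^{hD}=W\otimes R^1(D_b).$$
So $D_b$ has at least $|D|$ irreducible representations of weight one. The squares of their degrees add up to $|D|$. Hence they are one-dimensional, and $b$ vanishes on $D$.

Next we determine the kernel. The functor $K_0^G$ is a monoidal equivalence from the retracts of finite sums of copies of $\one$ to the finitely generated projective $R(G)$-modules. This embeds $\Pic(R(G))$ in the group of invertible modules. The rings $R(G)\otimes\Z_p$ are semilocal, so the modules in the image become trivial after completion at every prime. They are therefore untwisted, and all their $b_\m$ vanish.

Conversely, suppose that all $b_\m(L)$ vanish. Then $L^\wedge\simeq\one^\wedge$ for every $p$, by Lemma \ref{lem-descent} and Proposition \ref{prop-split}. So the pairing $K_0^G(L)\otimes K_0^G(L^{-1})\to R(G)$ is surjective after tensoring with each $\Z_p$, and hence is surjective. An equation $1=\sum_{j=1}^rx_jy_j$ exhibits $L$ and $L^{-1}$ as retracts of $\one^r$. Thus $L$ comes from $\Pic(R(G))$.

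It remains to prove surjectivity. Fix a point $\m$ over $p$ with $C\ne\{e\}$, write $Z=Z_\m$ and $\Gamma=\Gamma_\m$, and let $b\in B_0(Z)_{(p)}^\Gamma$. By Lemma \ref{lem-descent} and Proposition \ref{prop-split} there is an invertible $p$-complete module $\Lambda$ whose component at $\m$ has class $b$ and whose other components are trivial. We want to realize $\Lambda$ as a completion.

Two elements of $Z_b$ commute whenever their images in $Z$ do, because $b\in B_0(Z)$. So every element of $Z_b$ lies in the support of a class function of weight one. Such functions are spanned by characters, and we can choose $u\in R^1(Z_b)$ which vanishes nowhere. Then $u\bar u$ is a unit of $R(Z)\otimes\Q$. With $B=E^0(BZ)$, it follows that $\pi_0(\Lambda_\m^{\pm1})^{hZ}[\frac1p]$ are mutually dual free $B[\frac1p]$-modules of rank one. By Galois descent their $\Gamma$-invariants are mutually dual invertible modules over $B^\Gamma[\frac1p]$. This ring is artinian, so they are free. We clear denominators, and use the maps $1$ and $p^j$ on the other components. This gives maps
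$$x:\one^\wedge\to\Lambda\quad\text{and}\quad y:\Lambda\to\one^\wedge$$
whose two composites are both $p^j$ for some $j$.

The cofibre $M$ of $x$ is annihilated by $p^{2j}$ and is dualizable among complete modules. It is a retract of $M\otimes\one/p^{2j}$, and is therefore compact in $\M_G$. The boundary map $\Sigma^{-1}M\to\one^\wedge$ lifts to $\one$, because $p$ is invertible on the cofibre of $\one\to\one^\wedge$. Let $L$ be the cofibre of the lift. Then $L$ is compact, and
$$L^\wedge\simeq\Lambda,\qquad L[\tfrac1p]\simeq\one[\tfrac1p].$$
The evaluation map $L\otimes L^\vee\to\one$ is an equivalence modulo $p$ and after inverting $p$, so $L$ is invertible. Its components at all points not conjugate to $\m$ are trivial. This includes the points with trivial cyclic group, so $L$ is untwisted. Finally, $b_\m(L)=b$.
\end{proof}

We close with an example which shows that Theorem \ref{thm-main} cannot be sharpened to a local isomorphism of $R(G)$-modules.

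\begin{example}
Let $P$ be a $p$-group with a non-zero class $b\in B_0(P)$, and let $G=\Z/q\times P$ for a prime $q\ne p$. For a point $\m=(\Z/q,\mathfrak P)$ over $p$ we have $N_\m=Z_\m=P$. So there is an untwisted module $L$ with $b_\m(L)=b$, and $K_0^G(L)\cong R(G)$ as abelian groups.

The summand of $K_0^G(L)\otimes\Z_p$ at $\m$ is the module $J=W\otimes R^1(P_b)$ over the local ring $B=W\otimes R(P)$. Suppose that $J$ is free on one generator $u$. Write $\langle r\rangle$ for the multiplicity of the trivial representation in $r$. Then $(u',v)\mapsto\langle u'v\rangle$ is a perfect pairing of $J$ with $W\otimes R^{-1}(P_b)$. So there is a $v$ with $\langle ruv\rangle=\langle r\rangle$ for all $r\in B$, which means that $uv=1$. But $b\ne0$, so all representations of $P_b$ of weight one have degree divisible by $p$. Evaluating $uv=1$ at the identity gives a contradiction. Hence $K_0^G(L)$ is not a locally free $R(G)$-module.
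\end{example}

\begin{thebibliography}{99}

\bibitem{AS} M.~Atiyah and G.~Segal, \emph{Twisted $K$-theory}, Ukr. Mat. Visn. \textbf{1} (2004), 287--330.

\bibitem{Bal} W.~Balderrama, \emph{$K$-theory equivariant with respect to an elementary abelian $2$-group}, arXiv:2201.03095.

\bibitem{Bog} F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem{BM} A.~Borel and G.~D.~Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. \textbf{61} (1955), 389--405.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{BD} U.~Bunke and B.~Duenzinger, \emph{$G$-categories, bootstrap classes and UCT}, arXiv:2609.28254.

\bibitem{CEN} J.~Chabert, S.~Echterhoff and R.~Nest, \emph{The Connes--Kasparov conjecture for almost connected groups and for linear $p$-adic groups}, Publ. Math. IH\'ES \textbf{97} (2003), 239--278.

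\bibitem{tDP} T.~tom Dieck and T.~Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. IH\'ES \textbf{56} (1982), 129--169.

\bibitem{Dre} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

\bibitem{EP} S.~Echterhoff and O.~Pfante, \emph{Equivariant $K$-theory of finite dimensional real vector spaces}, arXiv:0903.1035.

\bibitem{FLM} H.~Fausk, L.~G.~Lewis and J.~P.~May, \emph{The Picard group of equivariant stable homotopy theory}, Adv. Math. \textbf{163} (2001), 17--33.

\bibitem{FHT} D.~S.~Freed, M.~J.~Hopkins and C.~Teleman, \emph{Twisted equivariant $K$-theory with complex coefficients}, J. Topol. \textbf{1} (2008), 16--44.

\bibitem{Gom} J.~M.~G\'omez, \emph{On the nonexistence of higher twistings}, arXiv:0905.3151.

\bibitem{HK} P.~Hu and I.~Kriz, \emph{The $RO(G)$-graded coefficients of $(\Z/2)^n$-equivariant $K$-theory}, arXiv:math/0609067.

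\bibitem{Joa} M.~Joachim, \emph{Higher coherences for equivariant $K$-theory}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, Cambridge Univ. Press, 2004, 87--114.

\bibitem{Kar} M.~Karoubi, \emph{Equivariant $K$-theory of real vector spaces and real projective spaces}, Topology Appl. \textbf{122} (2002), 531--546.

\bibitem{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. \textbf{20} (2016), 3133--3217.

\bibitem{McC} J.~E.~McClure, \emph{Restriction maps in equivariant $K$-theory}, Topology \textbf{25} (1986), 399--409.

\bibitem{Rez} C.~Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. \textbf{19} (2006), 969--1014.

\bibitem{Sch} S.~Schwede, \emph{Global homotopy theory}, New Mathematical Monographs 34, Cambridge Univ. Press, 2018.

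\bibitem{Seg1} G.~Segal, \emph{The representation ring of a compact Lie group}, Publ. Math. IH\'ES \textbf{34} (1968), 113--128.

\bibitem{Seg2} G.~Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES \textbf{34} (1968), 129--151.

\bibitem{Uuy} O.~Uuye, \emph{Restriction maps in equivariant $KK$-theory}, arXiv:1101.1859.

\end{thebibliography}

\end{document}
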